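\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Var}{{\bf Var}}
\newcommand{\Cov}{{\bf Cov}}
\newcommand{\R}{\mathbb R}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Plur}{\mathrm{Plur}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\CF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}
\title{Gaussian bounds for the noise stability of elections\\
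with any number of candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the bound of the Plurality is Stablest conjecture, for every number of
candidates $k\ge 3$ and every correlation $0<\rho<1$, for two classes of neutral
low influence voting rules.

The first class consists of rules on approval or graded ballots whose
probability of a spoiler is below a constant $\delta(k,\rho)>0$. It contains all
monotone rules with rare ties. Approval voting is asymptotically the most stable
rule in this class. The second class consists of rules, on plurality or ranked
ballots, that lie within a constant distance of plurality.

Both results follow from one Gaussian theorem. Its main ingredient is a sharp
second variation inequality for the standard simplex partition, valid for all
$k$ and $\rho$, which we derive from bounds on the maximal correlation of
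log-concave pairs. The exact bound was previously known for three candidates
with $\rho\le 2/5$, and for sufficiently many candidates under a symmetry
assumption or at small correlation. We do not settle the conjecture for all
neutral rules.
\end{abstract}

\section{Introduction}

\subsection{Noise stability of voting rules}

A \emph{ballot space} for $k$ candidates is a finite probability space $B$ with
a measure preserving action of the symmetric group $S_k$. Examples are single
votes $[k]$, rankings $S_k$ and approval ballots $\{0,1\}^k$. A \emph{rule} is a
function $f:B^n\to\Delta_k$, where $\Delta_k$ is the simplex with vertices
$e_1,\dots,e_k$ and $f_i$ is the probability that $i$ is elected. The rule is
\emph{neutral} if
\begin{equation}\label{eq:neutral}
f_{\pi(i)}(\pi x)=f_i(x)\qquad\text{for all }\pi\in S_k .
\end{equation}
The influence of voter $v$ is
$\Inf_v(f)=\sum_i\E[\Var[f_i(X)\mid X_w,\ w\ne v]]$. Let $Y$ be obtained from
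$X$ by resampling each ballot independently with probability $1-\rho$. The
\emph{noise stability} of $f$ is the probability that the two elections have the
same winner:
\[
\Stab_\rho(f)=\E\ip{f(X)}{f(Y)} .
\]
As $n\to\infty$, the stability of plurality converges to
\[
\Gamma_k(\rho)=\P\big[\argmax_i G_i=\argmax_i G_i'\big],
\]
where $G,G'$ are $\rho$-correlated standard Gaussian vectors in $\R^k$.

For $k=2$, no balanced low influence rule is asymptotically more stable than
this \cite{MOO}. Mossel \cite{Mossel} extended that result to products of
functions on correlated spaces. His bounds treat each winning set separately and
are attained by half-spaces, so they do not identify the stablest rule when
$k\ge3$. The Plurality is Stablest conjecture \cite{KKMO,IM} proposed that
$\Gamma_k(\rho)$ is the right bound for all balanced low influence rules.
Lu \cite{Lu} recently disproved this for each fixed $\rho$ and large $k$. He also
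showed that, for large $k$, symmetry between the candidates restores the bound.
This leaves the question of neutral rules with a \emph{given} number of
candidates, which is our subject.

\subsection{Approval voting and spoilers}

Suppose that each voter gives each candidate an independent grade from a finite
probability space $\Omega$, so that $B=\Omega^k$. We call these \emph{graded
ballots}. Approval ballots are the case $\Omega=\{0,1\}$. Write a profile as
$(x_1,\dots,x_k)$, where the \emph{column} $x_i\in\Omega^n$ lists the grades of
candidate $i$.

A spoiler occurs when the outcome moves from one candidate to another although
only the grades of third parties have changed. Let $X,X'$ be random profiles
which share columns $1$ and $2$ and are otherwise independent. The \emph{spoiler
probability} of a neutral rule is
\[
\Sp(f)=\E[f_1(X)f_2(X')] .
\]

\begin{theorem}[``Approval Is Stablest'']\label{thm:approval}
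For every $k\ge3$ and $0<\rho<1$ there is $\delta=\delta(k,\rho)>0$ with the
following property. For every $\Omega$ and $\eps>0$ there is $\tau>0$ such that
every neutral rule $f:(\Omega^k)^n\to\Delta_k$ with $\Sp(f)\le\delta$ and
$\max_v\Inf_v(f)\le\tau$ satisfies
\begin{equation}\label{eq:main}
\Stab_\rho(f)\le\Gamma_k(\rho)+\eps .
\end{equation}
\end{theorem}

The bound is attained in the limit by approval voting, or more generally by
electing the candidate with the largest total grade. Note that $\delta$ does not
depend on $\eps$: a small constant rate of spoilers gives no gain at all in
stability.

Suppose that $\Omega$ is totally ordered. Call $f$ \emph{monotone} if raising a
grade of one candidate never increases the winning probability of another. A
profile $x$ is a \emph{tie} if $f(x)$ is not a vertex of $\Delta_k$.

\begin{corollary}\label{cor:monotone}
The bound \eqref{eq:main} holds for every monotone neutral rule on graded ballots
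whose influences are at most $\tau$ and whose probability of a tie is at most
$\delta/2$.
\end{corollary}

\subsection{Plurality}

Now let $B$ be any ballot space with an equivariant map $\mathrm{top}:B\to[k]$,
such as single votes or rankings. Let $\Plur_n$ elect the candidate who is the
top choice of the most voters, with ties split evenly.

\begin{theorem}[``Plurality Is Locally Stablest'']\label{thm:plurality}
For every $k\ge3$ and $0<\rho<1$ there is $\delta=\delta(k,\rho)>0$ with the
following property. For every such $B$ and every $\eps>0$ there is $\tau>0$ such
that \eqref{eq:main} holds for every neutral $f:B^n\to\Delta_k$ with
$\|f-\Plur_n\|_2\le\delta$ and $\max_v\Inf_v(f)\le\tau$.
\end{theorem}

\begin{remark}
Both theorems extend to correlated spaces. Suppose that the pairs $(X_v,Y_v)$
are independent with maximal correlation at most $\rho$. Then
\cite[Propositions 2.11 and 2.12]{Mossel} and Cauchy--Schwarz give
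$\E\ip{f(X)}{g(Y)}\le(\Stab_\rho(f)\Stab_\rho(g))^{1/2}$. So any two rules covered
by the theorems agree with probability at most $\Gamma_k(\rho)+\eps$.
\end{remark}

\subsection{Gaussian stability}

Let $V$ be a finite dimensional Euclidean space with its standard Gaussian
measure and an orthogonal action of $S_k$. Neutrality of a map $V\to\R^k$ is
defined by \eqref{eq:neutral}. We write $T_\rho$ for the Ornstein--Uhlenbeck
operator and $\Stab_\rho(F)=\E\ip{F}{T_\rho F}$. The \emph{standard simplex
partition} is $P(t)=e_{\argmax_i t_i}$, $t\in\R^k$. Its stability is
$\Gamma_k(\rho)$.

\begin{definition}
Let $V=(\R^m)^k\oplus Z$, where $S_k$ permutes the blocks $x_1,\dots,x_k\in\R^m$
and acts in an arbitrary orthogonal way on $Z$. Fix a Markov kernel from $\R^m$
to $\R$. Let each candidate $i$ independently draw a score from this kernel at
$x_i$, and elect the highest scorer, breaking ties uniformly. The resulting
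function $G:V\to\Delta_k$ is called a \emph{score rule}.
\end{definition}

No regularity or monotonicity of the scores is assumed. The partition $P$ is a
score rule with $m=1$.

\subsection{Statement of the main result}

\begin{theorem}\label{thm:gauss}
For every $k\ge3$ and $0<\rho<1$ there is $\delta_*=\delta_*(k,\rho)>0$ such that
the following holds for all $m$ and $Z$. If $F:V\to\Delta_k$ is neutral and
$\|F-G\|_2\le\delta_*$ for some score rule $G$, then
\[
\Stab_\rho(F)\le\Gamma_k(\rho).
\]
Equality holds only if $F$ is a standard simplex partition, up to an isometry and
variables on which it does not depend.
\end{theorem}

\subsection{Road map}

\begin{itemize}
\item Section~\ref{sec:background} recalls the tools we need and writes noise
stability in a dual form.

\item Section~\ref{sec:facets} proves the second variation inequality, with no
symmetry assumption. The quadratic form splits into one term for each pair of
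candidates and one for each triple. The term of a triple is nonnegative provided
that a certain Markov operator has no spectrum below $-1/2$. We use log-concavity
to show that it has none below $-\rho/2$.

\item Section~\ref{sec:gauss} deduces that the simplex is a strict local maximum
among neutral rules, with a radius that does not depend on the dimension. It then
joins every score rule to the simplex by a path on which the stability never
falls below its initial value. Together these facts give Theorem~\ref{thm:gauss}.

\item Section~\ref{sec:social} shows that rules with few spoilers are close to
score rules, and applies the invariance principle.
\end{itemize}

\subsection{Related work}

The Gaussian form of the conjecture is due to Isaksson and Mossel \cite{IM}. Its
analogue for unequal measures is false \cite{HMN}. Its limit as $\rho\to1$ is the
equal measure case of the multi-bubble theorem of Milman and Neeman \cite{MiN}.
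For $k=3$ it was proved at small correlations by Heilman and Tarter \cite{HT}, and
for $-1/2\le\rho\le2/5$ by Heilman \cite{Heilman}. The result closest to ours is
Lu's theorem \cite{Lu} that, for large $k$, the simplex is optimal among
partitions whose symmetries are transitive on pairs of labels. For large $k$ his
conclusion is stronger than ours. What is new here is that $k$ and $\rho$ are both
arbitrary.

Several ideas in the proof come from elsewhere. The role of translations in the
second variation is central in \cite{HT,MiN}. The path in
Section~\ref{sec:gauss} is the semigroup interpolation of Mossel and Neeman
\cite{MN}, applied to all level sets of a score. The comparison of copulas is a
standard concordance argument \cite{Tchen}. Passing from a local inequality to a
larger class along a continuous flow follows Christ \cite{Christ} and Dolbeault,
Esteban, Figalli, Frank and Loss \cite{DEFFL}. Inequality \eqref{eq:border} is of
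the type used by Border \cite{Border} for auctions.

Our constants $\delta$ are small and we make no attempt to compute them. We do not
know whether \eqref{eq:main} holds for all neutral low influence rules for every
$k$ and $\rho$.

\section{Background}\label{sec:background}

From now on $k\ge3$ and $0<\rho<1$ are fixed. The letters $c,C$ denote positive
constants that depend only on $k$ and $\rho$. We put $\sigma^2=1-\rho^2$ and
$\theta=\rho/(1+\rho)<1/2$.

\subsection{Gaussian inequalities}

We use the following standard results.
\begin{itemize}
\item \emph{Borell's theorem} \cite{Borell}. If $X,X'$ are $\rho$-correlated
standard Gaussian vectors and the sets $A,A'$ have measures $a,b$, then
$\P[X\in A,X'\in A']\le J(a,b)$. Here $J(a,b)=\P[\Phi(y)\le a,\Phi(y')\le b]$, where
$y,y'$ are $\rho$-correlated standard Gaussian variables and $\Phi$ is their
distribution function.
\item \emph{Log-concavity} \cite{BL}. Marginals of log-concave functions are
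log-concave. If a probability measure has a log-concave density with respect to
the standard Gaussian measure, then every $1$-Lipschitz function has variance at
most $1$.
\item \emph{Hypercontractivity} \cite{Janson}.
$\|T_{\sqrt\rho}\,g\|_{1+1/\rho}\le\|g\|_2$.
\end{itemize}

\subsection{A dual form of noise stability}

For $u:V\to\R^k$, let $u^{=d}$ be its Hermite component of degree $d$. Let $H$ be
the Hilbert space with norm
\[
\|u\|_H^2=\sum_{d\ge0}\rho^{-d}\|u^{=d}\|_2^2 .
\]
Then $\ip{T_\rho F}{u}_H=\E\ip Fu$ and
$\|T_\rho F\|_H^2=\Stab_\rho(F)\le\|F\|_2^2$. Define
\[
\CF(u)=2\,\E\max_i u_i-\|u\|_H^2 .
\]
If $F$ takes values in $\Delta_k$ then $\max_iu_i\ge\ip Fu$, and therefore
\begin{equation}\label{eq:dual}
\Stab_\rho(F)\le\CF(T_\rho F).
\end{equation}

Let $K(x,x')$ be the Mehler kernel on $\R^k$, that is, the density of a
$\rho$-correlated pair with respect to an independent pair. It is the reproducing
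kernel of each coordinate of $H$ when $V=\R^k$. On the diagonal,
$K=\sigma^{-k}e^{\theta|x|^2}$ and
$\partial_{x_j}\partial_{x_j'}K=(\theta^2x_j^2+\rho/\sigma^2)K$. Hence for
$\psi:\R^k\to\R^k$,
\begin{equation}\label{eq:pointwise}
|\psi(x)|+|\nabla\psi(x)|\le C(1+|x|)e^{\theta|x|^2/2}\|\psi\|_H .
\end{equation}
For a measure $\mu$ we write $K\mu(x)=\int K(x,x')\,d\mu(x')$.

\subsection{The invariance principle}

Fix an orthonormal basis of the space $L^2_0(B)$ of mean zero functions on $B$.
Every function $Q$ on $B^n$ is a multilinear polynomial in the basis functions of
the $n$ voters. Substituting independent standard Gaussians gives a function
$\widehat Q$ on $V=L^2_0(B)^n$. The map $Q\mapsto\widehat Q$ preserves inner
products and degrees, and commutes with the action of $S_k$.

\begin{lemma}\label{lem:inv}
Fix $B$, an integer $r$, a number $0<\gamma<1$ and a Lipschitz function
$\Psi:\R^r\to\R$. Suppose that $Q:B^n\to[0,1]^r$ has influences at most $\tau$ and
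that $\|Q^{>d}\|_2^2\le r(1-\gamma)^{2d}$ for all $d$. Then
$\E\Psi(Q)-\E\Psi(\widehat Q)\to0$ as $\tau\to0$, uniformly in $n$ and $Q$.
\end{lemma}

For $Q$ of bounded degree and $\Psi$ with bounded third derivatives, this is
\cite[Theorem 4.1]{Mossel}. The general case follows by truncating $Q$ at a large
fixed degree and mollifying $\Psi$.

\section{Correlated Spaces on the Facets of the Simplex}\label{sec:facets}

\subsection{Maximal correlation of log-concave pairs}

\begin{lemma}\label{lem:maxcorr}
Let $g$ be a bounded log-concave function on $\R^d$ and let $|r|<1$. Let $(X,X')$
have density proportional to
\[
g(x)g(x')\exp\big(-|x|^2/2-|x'|^2/2+r\ip x{x'}\big).
\]
Then $|\Cov[\phi(X),\phi(X')]|\le|r|\,\Var[\phi(X)]$ for all square integrable
$\phi$.
\end{lemma}

\begin{proof}
The Markov operator $M\phi(x)=\E[\phi(X')\mid X=x]$ is self-adjoint. The
conditional law of $X'$ is defined for every $x\in\R^d$, and it has a log-concave
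density with respect to Gaussian measure. For Lipschitz $\phi$,
\[
\nabla M\phi(x)=r\,\Cov[\phi(X'),X'\mid X=x].
\]
The variance bound and Cauchy--Schwarz give
$\mathrm{Lip}(M\phi)\le|r|\,\mathrm{Lip}(\phi)$. If also $\E\phi=0$, it follows
that $\|M^n\phi\|_2=O(|r|^n)$. By the spectral theorem and Jensen's inequality,
$\|M\phi\|_2\le\|M^n\phi\|_2^{1/n}\|\phi\|_2^{1-1/n}$. Letting $n\to\infty$ gives
$\|M\phi\|_2\le|r|\,\|\phi\|_2$. Lipschitz functions are dense, so the lemma
follows.
\end{proof}

\subsection{The facets}

Let $\Sigma_{ij}=\{p\in\R^k:p_i=p_j=\max_lp_l\}$. Let $\mu_{ij}=\mu_{ji}$ be the
measure $(2\pi)^{-k/2}e^{-|p|^2/2}\prod_{l\ne j}dp_l$ on $\Sigma_{ij}$. On
$\Sigma_{ij}$ define
\[
w_{ij}=2K\mu_{ij}+\sum_{l\ne i,j}K\mu_{il}.
\]
The transposition $(i\,j)$ fixes $\Sigma_{ij}$ pointwise. So $K\mu_{il}=K\mu_{jl}$
there, and $w_{ij}=w_{ji}$.

Put $u^0=T_\rho P$. Differentiating in a direction $b\in\R^k$ gives
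\begin{equation}\label{eq:deriv}
\partial_bu^0_i=\rho\sum_{j\ne i}(b_i-b_j)K\mu_{ij}.
\end{equation}
Each point $t$ with $t_1=\max_l t_l$ can be written uniquely as $t=p-se_2$ with
$p\in\Sigma_{12}$ and $s\ge0$.

\begin{lemma}\label{lem:gap}
For such $t$,
\[
u^0_1(t)-u^0_2(t)\ge c\min(s,1),\qquad
|u^0_1(t)-u^0_2(t)-\rho\,w_{12}(p)\,s|\le Cs^2 .
\]
In particular $w_{12}\ge c$, and $\argmax u^0(t)=\argmax t$.
\end{lemma}

\begin{proof}
Let $Y=\rho t+\sigma G$ with $G$ standard Gaussian. Exchanging the first two
coordinates in the density of $Y$ gives
\[
u_1^0(t)-u_2^0(t)=
\E\Big[1_{\{Y_1=\max_lY_l\}}\big(1-e^{-\rho s(Y_1-Y_2)/\sigma^2}\big)\Big].
\]
The integrand is nonnegative. Restricting to the event
$\{G_1\ge1+\max_{l\ge2}G_l\}$ proves the first claim. The function $u^0_1-u^0_2$
vanishes at $p$, and by \eqref{eq:deriv} its derivative there in the direction
$-e_2$ is $\rho w_{12}(p)$. Its second derivatives are bounded because $P$ is
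bounded. This proves the second claim.
\end{proof}

A \emph{displacement} is a family of functions
$\phi_{ij}=-\phi_{ji}:\Sigma_{ij}\to\R$ with
\[
\|\phi\|_w^2=\sum_{i<j}\int\phi_{ij}^2\,w_{ij}\,d\mu_{ij}<\infty .
\]
We identify $b\in\R^k$ with the constant displacement $b_{ij}=b_i-b_j$. Define
$S\phi:\R^k\to\R^k$ by $(S\phi)_i=\sum_{j\ne i}K(\phi_{ij}\mu_{ij})$. Since
$w_{ij}\ge c$ and $\int K(p,p)\,d\mu_{ij}<\infty$, these integrals converge in $H$.
By the reproducing property and \eqref{eq:deriv},
\begin{equation}\label{eq:adjoint}
\ip\psi{S\phi}_H=\sum_{i<j}\int(\psi_i-\psi_j)\phi_{ij}\,d\mu_{ij},
\qquad Sb=\rho^{-1}\partial_bu^0 .
\end{equation}

\subsection{The second variation inequality}

\begin{theorem}\label{thm:second}
Every displacement satisfies
\[
\|S\phi\|_H^2\le\|\phi\|_w^2-c\min_{b\in\R^k}\|\phi-b\|_w^2 .
\]
\end{theorem}

\begin{proof}
We have
\[
\|S\phi\|_H^2=\sum_i\sum_{j,l\ne i}
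\iint\phi_{ij}(x)\phi_{il}(x')K(x,x')\,d\mu_{ij}(x)\,d\mu_{il}(x').
\]
Group the terms of $D=\|\phi\|_w^2-\|S\phi\|_H^2$ by the set of indices that they
involve. This gives $D=\sum_{i<j}D_{ij}+\sum_{i<j<l}D_{ijl}$.

\medskip\noindent\emph{Pairs.}
Let $\kappa_0$ be the mass of $K\,d\mu_{12}\,d\mu_{12}$, and let $(X,X')$ have the
normalized law. Then
\[
D_{12}=2\kappa_0\,\E[\phi_{12}(X)^2-\phi_{12}(X)\phi_{12}(X')].
\]
The density of $(X,X')$ on $\Sigma_{12}\times\Sigma_{12}$ is proportional to
$\exp(-(|x|^2+|x'|^2-2\rho\ip x{x'})/2\sigma^2)$, and $\Sigma_{12}$ is convex.
After scaling by $\sigma$, Lemma~\ref{lem:maxcorr} applies with $r=\rho$. With
$m_{12}=\E\phi_{12}(X)$ it gives
\begin{equation}\label{eq:pair}
D_{12}\ge2(1-\rho)\int(\phi_{12}-m_{12})^2\,K\mu_{12}\,d\mu_{12}.
\end{equation}

\medskip\noindent\emph{Triples.}
Let $L=\{y\in\R^k:y_1=y_2=y_3\}$, and for $\alpha=1,2,3$ let
$d_\alpha=(e_1+e_2+e_3-3e_\alpha)/\sqrt6$. These are unit vectors orthogonal to
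$L$, with pairwise inner products $-1/2$. Consider the convex set
\[
\mathcal C=\{(s,y)\in[0,\infty)\times L:\ y_l\le y_1+s/\sqrt6\ \text{ for }l\ge4\}.
\]
The three maps $(s,y)\mapsto y+sd_\alpha$ are isometries from $\mathcal C$ onto
$\Sigma_{23},\Sigma_{31},\Sigma_{12}$. Using them, regard
$a=(\phi_{23},\phi_{31},\phi_{12})$ as a function from $\mathcal C$ to $\R^3$.

For any two different facets among these three, $K\,d\mu\,d\mu$ becomes the same
symmetric measure on $\mathcal C\times\mathcal C$. Its density is proportional to
\begin{equation}\label{eq:cross}
\exp\Big(-\frac{s^2+s'^2+\rho ss'+(1-\rho)(|y|^2+|y'|^2)+\rho|y-y'|^2}
{2\sigma^2}\Big).
\end{equation}
Let $\kappa_1$ be its mass, and let $a,a'$ be the values of our function at a pair
of points drawn from the normalized law. Let $\bar a=(a_1+a_2+a_3)/\sqrt3$, and let
$a^\circ$ be the component of $a$ orthogonal to $(1,1,1)$. By the antisymmetry of
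$\phi$,
\[
\frac{D_{123}}{\kappa_1}
=\E\Big[|a|^2+\sum_{\alpha\ne\beta}a_\alpha a'_\beta\Big]
=\E\big[|a^\circ|^2-\ip{a^\circ}{a'^\circ}\big]+\E\big[\bar a^2+2\bar a\bar a'\big].
\]
The first expectation on the right is nonnegative by Cauchy--Schwarz. For the
second we claim that
\begin{equation}\label{eq:half}
\E[\bar a\bar a']\ge-\frac\rho2\,\E[\bar a^2].
\end{equation}

To prove this, introduce a variable $\zeta\in L$ through the identity
\[
e^{-\rho|y-y'|^2/2\sigma^2}=\text{const}\cdot
\int_Le^{-\rho|y-\zeta|^2/\sigma^2}e^{-\rho|y'-\zeta|^2/\sigma^2}\,d\zeta .
\]
Given $\zeta$, the density of $(s,s')$ is proportional to
$g(s)g(s')e^{-(s^2+s'^2+\rho ss')/2\sigma^2}$, where
\[
g(s)=\int_L1_{\mathcal C}(s,y)\,
e^{-(1-\rho)|y|^2/2\sigma^2-\rho|y-\zeta|^2/\sigma^2}\,dy .
\]
This function is bounded. It is log-concave, being a marginal of a log-concave
function. Given $(\zeta,s,s')$, the variables $y$ and $y'$ are independent, with
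laws determined by $(\zeta,s)$ and $(\zeta,s')$ in the same way. So
$\E[\bar a\bar a'\mid\zeta]=\E[A(s)A(s')\mid\zeta]$, where
$A(s)=\E[\bar a\mid\zeta,s]$. Lemma~\ref{lem:maxcorr} with $r=-\rho/2$ shows that
this is at least
$-\frac\rho2\E[A(s)^2\mid\zeta]\ge-\frac\rho2\E[\bar a^2\mid\zeta]$. This proves
\eqref{eq:half}, and hence
\begin{equation}\label{eq:triple}
D_{123}\ge(1-\rho)\kappa_1\E[\bar a^2].
\end{equation}

\medskip\noindent\emph{Conclusion.}
For $s,s'\ge0$ we have $K(y+sd_3,y'+s'd_2)\le K(y+sd_3,y'+s'd_3)$. So
$K\mu_{13}\le K\mu_{12}$ on $\Sigma_{12}$, and in general $w_{ij}\le kK\mu_{ij}$.
By \eqref{eq:pair} and \eqref{eq:triple}, the constant displacement $m=(m_{ij})$
therefore satisfies $\|\phi-m\|_w^2\le CD$. Also
\[
\kappa_1\,\E\big|a-(m_{23},m_{31},m_{12})\big|^2\le\|\phi-m\|_w^2 .
\]
Combined with \eqref{eq:triple}, this gives $(m_{12}+m_{23}+m_{31})^2\le CD$, and
the same holds for every triple. Take $b_i=m_{ik}$ for $i<k$ and $b_k=0$. Then
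$m_{ik}=b_{ik}$, and $m_{ij}-b_{ij}=m_{ij}+m_{jk}+m_{ki}$ for $i,j<k$. Hence
$\|\phi-b\|_w^2\le CD$.
\end{proof}

We will use the theorem in dual form. For $\psi:\R^k\to\R^k$ in $H$, let
\[
\mathcal Q(\psi)=\sum_{i<j}\int\frac{(\psi_i-\psi_j)^2}{w_{ij}}\,d\mu_{ij}.
\]
This is finite by \eqref{eq:pointwise} and Lemma~\ref{lem:gap}.

\begin{corollary}\label{cor:second}
We have $\mathcal Q(\psi)\le\|\psi\|_H^2$. If $\ip\psi{\partial_bu^0}_H=0$ for all
$b$, then $\mathcal Q(\psi)\le(1-c)\|\psi\|_H^2$.
\end{corollary}

\begin{proof}
Take $\phi_{ij}=(\psi_i-\psi_j)/w_{ij}$. By \eqref{eq:adjoint},
\[
\|\phi\|_w^2=\mathcal Q(\psi)=\ip\psi{S\phi}_H\le\|\psi\|_H\|S\phi\|_H .
\]
Moreover $\ip\phi b_w=\rho^{-1}\ip\psi{\partial_bu^0}_H$. So under the
orthogonality assumption, $\min_b\|\phi-b\|_w=\|\phi\|_w$. Both claims now follow
from Theorem~\ref{thm:second}.
\end{proof}

\section{Noise in Gaussian Space}\label{sec:gauss}

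\subsection{A dimension-free local bound}

A \emph{tally} on $V$ is a neutral linear map $t:V\to\R^k$ with $tt^*=I$. Suppose
that $V$ has a tally. For $u\in H$ put
\[
\dist(u)=\min_t\|u-u^0\circ t\|_H,
\]
where the minimum is over the compact set of tallies.

\begin{proposition}\label{prop:local}
There are $\delta_0,c_0>0$, depending only on $k$ and $\rho$, such that every
neutral $u\in H$ with $\dist(u)\le\delta_0$ satisfies
\[
\CF(u)\le\Gamma_k(\rho)-c_0\,\dist(u)^2 .
\]
\end{proposition}

\begin{proof}
Choose a nearest tally and use it to write $V=\R^k\oplus V'$, with coordinates
$(t,z)$. Put $v=u-u^0(t)$ and $I=\argmax t$. Since
$\E u^0_I=\|u^0\|_H^2=\Gamma_k(\rho)$ and $\ip{u^0}v_H=\E v_I$,
\begin{equation}\label{eq:expand}
\CF(u)=\Gamma_k(\rho)-\|v\|_H^2+2R,\qquad
R=\E\max_j\big(v_j-v_I-(u^0_I-u^0_j)\big).
\end{equation}
Expand $v=\sum_\beta\psi_\beta(t)h_\beta(z)$ in the orthonormal Hermite polynomials
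of $z$. Then $\|v\|_H^2=\sum_\beta\rho^{-|\beta|}\|\psi_\beta\|_H^2$.

\medskip\noindent\emph{Step 1: the quadratic term.} We claim that for some
$c_1=c_1(k,\rho)>0$,
\begin{equation}\label{eq:hess}
\rho^{-1}\sum_\beta\mathcal Q(\psi_\beta)\le(1-c_1)\|v\|_H^2 .
\end{equation}
The function $\psi_0=\E_zv$ is neutral on $\R^k$. So its $i$th and $j$th
coordinates agree on $\Sigma_{ij}$, and $\mathcal Q(\psi_0)=0$. For $|\beta|\ge2$,
Corollary~\ref{cor:second} gives
$\rho^{-1}\mathcal Q(\psi_\beta)\le\rho\cdot\rho^{-|\beta|}\|\psi_\beta\|_H^2$. By
the second part of that corollary, it remains to show that the linear map
$\ell:V'\to\R^k$ given by
\[
\ell_j(z)=\sum_{|\beta|=1}\ip{\psi_\beta}{\partial_ju^0}_H\,h_\beta(z)
\]
vanishes.

The map $\ell$ is neutral, because $v$ and $u^0$ are. Since
$\sum_j\partial_ju^0=0$, its values have coordinate sum zero. Let $\Pi_0$ be the
orthogonal projection of $\R^k$ onto that subspace. The matrix $\ell\ell^*$
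commutes with all permutations, so $\ell\ell^*=\lambda^2\Pi_0$ for some
$\lambda\ge0$. If $\lambda>0$, then
\[
t_\alpha=t+(\cos\alpha-1)\Pi_0t+\lambda^{-1}\sin\alpha\;\ell(z)
\]
is a tally for every $\alpha$. It is obtained from $t$ by a one-parameter group of
rotations. As $\sum_dd^2\rho^{-d}\|(u^0)^{=d}\|_2^2<\infty$, the curve
$u^0\circ t_\alpha$ is differentiable in $H$. The minimality of $t$ gives
\[
0=\Big\langle v,\sum_j\ell_j(z)\,\partial_ju^0(t)\Big\rangle_H
=\rho^{-1}\sum_j\sum_{|\beta|=1}\ip{\psi_\beta}{\partial_ju^0}_H^2 .
\]
So $\ell=0$, and \eqref{eq:hess} follows.

\medskip\noindent\emph{Step 2: the remainder.} We have $R\le\sum_{i\ne j}R_{ij}$,
where
\[
R_{ij}=\E\big[1_{\{I=i\}}(v_j-v_i-(u^0_i-u^0_j))_+\big].
\]
Consider $R_{12}$ and put $W=v_2-v_1$. In the coordinates $t=p-se_2$ of
Lemma~\ref{lem:gap}, Gaussian measure is at most $e^{s|p|}\,d\mu_{12}(p)\,ds$. Fix
a small $\eta>0$ and put $q=1+1/\rho>2$.

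Where $s>\eta$, the integrand is at most $(W-c\eta)_+\le|W|^q/(c\eta)^{q-1}$. By
hypercontractivity this region contributes at most $C\eta^{1-q}\|v\|_H^q$.

For $s\le\eta$ we have $W(p-se_2,z)\le W(p,z)+\Xi(p,z)$, where
$\Xi=\int_0^\eta|\partial_2W(p-se_2,z)|\,ds$. Lemma~\ref{lem:gap} gives
$u^0_1-u^0_2\ge(1-C\eta)\rho w_{12}s$. Integrating over $s$, this region
contributes at most
\[
\int e^{\eta|p|}\,\frac{\E_z(W(p,z)_++\Xi(p,z))^2}{2(1-C\eta)\rho\,w_{12}(p)}
\,d\mu_{12}(p).
\]
Apply \eqref{eq:pointwise} to each $\psi_\beta$. With
$A(p)=C(2+|p|)e^{\theta(|p|+1)^2/2}$, we get
\[
\|W(p,\cdot)\|_2\le A(p)\|v\|_H,\qquad\|\Xi(p,\cdot)\|_2\le\eta A(p)\|v\|_H .
\]
Now $e^{\eta|p|}\le1+\eta e^{|p|}$ and $w_{12}\ge c$. The function $A^2e^{|p|}$ is
$\mu_{12}$-integrable because $\theta<1/2$. So the contribution is at most
\[
\int\frac{\E_zW(p,z)_+^2}{2\rho\,w_{12}(p)}\,d\mu_{12}(p)+C\eta\|v\|_H^2 .
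\]
Summing over ordered pairs, we obtain
\[
2R\le\rho^{-1}\sum_\beta\mathcal Q(\psi_\beta)+C\eta\|v\|_H^2
+C\eta^{1-q}\|v\|_H^q .
\]
Choose $\eta$ with $C\eta\le c_1/4$, and then $\delta_0$ with
$C\eta^{1-q}\delta_0^{q-2}\le c_1/4$. By \eqref{eq:expand} and \eqref{eq:hess}, the
proposition holds with $c_0=c_1/2$.
\end{proof}

\subsection{Score rules}

A \emph{copula} is the joint distribution function of two variables that are each
uniform on $[0,1]$.

\begin{lemma}\label{lem:copula}
If $M\le N$ are copulas, then $\int M^{k-1}dM\le\int N^{k-1}dN$.
\end{lemma}

\begin{proof}
The function $M^{k-1}$ is the distribution function of the coordinatewise maximum
of $k-1$ independent samples from $M$. By Fubini's theorem,
\begin{align*}
\int M^{k-1}dM&=\int\big(1-a-b+M(a,b)\big)\,d(M^{k-1})\\
&\le\int\big(1-a-b+N(a,b)\big)\,d(M^{k-1})=\int M^{k-1}dN\le\int N^{k-1}dN.
\qedhere
\end{align*}
\end{proof}

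Enlarge $V$ to $V\oplus\R^k$, where $S_k$ permutes the new coordinates
$y_1,\dots,y_k$.

\begin{proposition}\label{prop:path}
For every score rule $G$ there is an $L^2$-continuous path of neutral rules on
$V\oplus\R^k$, from $G$ to $P(y)$, along which the stability is at least
$\Stab_\rho(G)$.
\end{proposition}

\begin{proof}
Applying the randomized quantile transform to the scores does not change $G$. So
we may assume that each score is uniform on $[0,1]$ when its block is Gaussian. Let
$p_a(x)$ be the probability that the score drawn at $x\in\R^m$ is at most $a$. Then
$\E p_a=a$.

For $\lambda\in[0,1]$ define a score $U^\lambda$ on $\R^m\times\R$ by
\[
U^\lambda(x,y)\le a\iff\Phi(y)\le T_\lambda p_a(x).
\]
It is uniform on $[0,1]$. Let $G^\lambda$ elect the candidate with the largest
$U^\lambda(x_i,y_i)$. Then $G^0=P(y)$ and $\E_yG^1=G$. The scores are continuous in
$\lambda$, since
\[
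\E|U^\lambda-U^{\lambda'}|=\int_0^1\|T_\lambda p_a-T_{\lambda'}p_a\|_1\,da .
\]
Ties have probability zero, so $G^\lambda$ is continuous in $L^2$.

Let $M_\lambda$ be the copula of the values of $U^\lambda$ at two
$\rho$-correlated inputs. The $k$ pairs of scores are independent, so
$\Stab_\rho(G^\lambda)=k\int M_\lambda^{k-1}dM_\lambda$.

To compare $M_1$ with $M_\lambda$, write $x=\lambda\xi+\sqrt{1-\lambda^2}\,\zeta$
with $\xi,\zeta$ independent, and likewise for the correlated input $x'$. Given
$\xi$, the event $\{U^1\le a\}$ is a set of measure $T_\lambda p_a(\xi)$ in the
variables $(\zeta,y)$. Borell's theorem, applied conditionally on $(\xi,\xi')$,
gives
\[
M_1(a,b)\le\E\,J\big(T_\lambda p_a(\xi),T_\lambda p_b(\xi')\big)=M_\lambda(a,b).
\]
By Lemma~\ref{lem:copula}, $\Stab_\rho(G^\lambda)\ge\Stab_\rho(G^1)$.

Finally, join $G$ to $G^1$ by a line segment. Every rule on this segment has
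average $G$ over $y$. Averaging deletes Hermite coefficients, so each of these
rules has stability at least $\Stab_\rho(G)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

Take $\delta_*=c_0\delta_0^2/3$, and suppose that
$\Stab_\rho(F)\ge\Gamma_k(\rho)$. Work on $V\oplus\R^k$. Join $F$ to $G$ by a line
segment, and continue along the path of Proposition~\ref{prop:path}. Stability is
$2$-Lipschitz on rules with respect to the $L^2$ norm. So by \eqref{eq:dual}, every
rule $F'$ on the combined path satisfies
\[
\CF(T_\rho F')\ge\Stab_\rho(F')\ge\Gamma_k(\rho)-2\delta_*
>\Gamma_k(\rho)-c_0\delta_0^2 .
\]
By Proposition~\ref{prop:local}, $\dist(T_\rho F')$ never equals $\delta_0$. This
distance is continuous along the path and vanishes at its end. Hence
$\dist(T_\rho F)<\delta_0$, and the same proposition gives
\[
\Gamma_k(\rho)\le\Stab_\rho(F)\le\Gamma_k(\rho)-c_0\,\dist(T_\rho F)^2 .
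\]
So $T_\rho F=T_\rho(P\circ t)$ for some tally $t$. As $T_\rho$ is injective,
$F=P\circ t$ and $\Stab_\rho(F)=\Gamma_k(\rho)$. \qed

\section{Applications to Social Choice}\label{sec:social}

\subsection{Rules with few spoilers}

Let $f$ be a neutral rule on graded ballots, and let $h(x)=\E[f_1\mid x_1=x]$ be
the winning probability of a column. For an integer $L$, give column $x$ the score
obtained by rounding $h(x)$, at random and without bias, to a neighbouring multiple
of $1/L$. The law $p(x)\in\Delta_{L+1}$ of this score is a Lipschitz function of
$h(x)$. Electing the highest scorer, with uniform tie breaking, defines a rule
\[
g=\mathcal G(p(x_1),\dots,p(x_k)),
\]
where $\mathcal G$ is linear in each of its $k$ arguments.

\begin{lemma}\label{lem:spoiler}
For every $\delta'>0$ there are $\delta>0$ and $L$, depending only on $k$ and
$\delta'$, such that $\Sp(f)\le\delta$ implies $\|f-g\|_2\le\delta'$.
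\end{lemma}

\begin{proof}
Take $2k-1$ candidates with independent columns. For every set $A$ of $k$ of them,
draw a winner $W_A$ according to $f$, independently given the columns. By
neutrality no ordering of $A$ is needed. Say that $i$ \emph{beats} $j\neq i$ if
$W_A=i$ for some $A$ containing $j$.

Suppose that $A$ and $A'$ both contain $i$ and $j$. Given $x_i,x_j$, let $\alpha$
and $\beta$ be the probabilities that $W_A=i$ and that $W_{A'}=j$. Then
$\E[\alpha\beta]=\Sp(f)$, so both events occur with probability at most
$\E\min(\alpha,\beta)\le\sqrt\delta$. Hence, with probability at least
$1-C\sqrt\delta$, no two candidates beat each other.

On this event some candidate beats all the others. Indeed, choose $a$ for which the
set $N$ of candidates beaten by $a$ is largest. Then $|N|\ge k-1$. Suppose that
$b\notin N\cup\{a\}$. Any set consisting of $a$, $b$ and $k-2$ members of $N$ must
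be won by $b$. Since $k\ge3$, it follows that $b$ beats all of $N\cup\{a\}$, which
contradicts the choice of $a$. So $a$ beats everyone, and therefore wins every set
that contains it.

A fixed candidate wins two fixed $k$-sets that have only this candidate in common
with probability $\E h^2$. We conclude that
\begin{equation}\label{eq:lower}
(2k-1)\,\E h^2\ge1-C\sqrt\delta .
\end{equation}

Return to $k$ candidates. Let $U_i$ be a randomized quantile of $h(x_i)$, so that
the $U_i$ are independent and uniform and $h(x_i)$ is a nondecreasing function of
$U_i$. Put $q_i=U_i^{k-1}$ and $I=\argmax_iU_i$. Then $\E q_1^2=1/(2k-1)$, and
\begin{equation}\label{eq:border}
k\,\E h^2=\E\sum_if_i\,h(x_i)\le\E\,h(x_I)=k\,\E[h(x_1)q_1].
\end{equation}
Together with \eqref{eq:lower} this gives
\[
\E(h(x_1)-q_1)^2\le\E q_1^2-\E h^2\le C\sqrt\delta
\]
and
\[
\E\Big[q_I-\sum_if_iq_i\Big]=k\big(\E q_1^2-\E[h(x_1)q_1]\big)\le C\sqrt\delta .
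\]
The gap between the two largest $q_i$ is almost surely positive, and its law
depends only on $k$. So as $\delta\to0$ and $L\to\infty$, the first bound gives
$\E g_I\to1$ and the second gives $\E f_I\to1$. Both limits are uniform in $f$, and
they imply $\|f-g\|_2\to0$.
\end{proof}

\subsection{Passing to Gaussian space}

Let $f$ be neutral with influences at most $\tau$, and fix a small $\gamma>0$. For
Theorem~\ref{thm:approval}, let $\mathcal N$ be the Markov operator that resamples
each \emph{grade} independently with probability $\gamma$. For
Theorem~\ref{thm:plurality}, let it resample each \emph{ballot}. In both cases
$\mathcal N$ is self-adjoint and preserves the Efron--Stein decomposition by voters.
On the component of a set of $d$ voters its eigenvalues lie between
$(1-\gamma)^{kd}$ and $(1-\gamma)^d$. So $Q=\mathcal Nf$ is a neutral rule to which
Lemma~\ref{lem:inv} applies. For $\gamma$ small in terms of $\eps$,
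\[
\Stab_\rho(f)-\Stab_\rho(Q)\le\sup_d\rho^d\big(1-(1-\gamma)^{2kd}\big)\le\eps/2 .
\]

Below, $o(1)$ refers to $\tau\to0$ with all other parameters fixed, uniformly in
$n$ and $f$. Let $\Pi$ denote the nearest point projection onto a simplex, and put
$F=\Pi\widehat Q$. This is a neutral rule on $V$. Lemma~\ref{lem:inv} gives
$\E|\widehat Q-F|=o(1)$ and $\E|F|^2=\E|Q|^2+o(1)$. Since
$\E|\widehat Q|^2=\E|Q|^2$,
\[
\|\widehat Q-F\|_2^2=\E|\widehat Q|^2-\E|F|^2-2\,\E\ip F{\widehat Q-F}=o(1).
\]
Therefore
\begin{equation}\label{eq:transfer}
\Stab_\rho(f)\le\Stab_\rho(F)+\eps/2+o(1).
\end{equation}
By Theorem~\ref{thm:gauss}, it suffices in each application to find a score rule
within distance $\delta_*$ of $F$.

\subsection{Approval voting}

\begin{proof}[Proof of Theorem~\ref{thm:approval}]
Choose $\delta$ and $L$ from Lemma~\ref{lem:spoiler} with $\delta'=\delta_*/2$. The
mean zero functions of a single grade span $k$ orthogonal subspaces of
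$L_0^2(\Omega^k)$, which are permuted by $S_k$. So $V=(\R^m)^k\oplus Z$, and a
function of column $i$ extends to a function of the $i$th block.

Let $r=\mathcal Np$. The noise acts independently on the columns and $\mathcal G$ is
multilinear, so $\mathcal Ng=\mathcal G(r(x_1),\dots,r(x_k))$. The influences of $h$
are at most $\tau$, and hence those of $r$ are $O(L^2\tau)$. Define the score rule
\[
G=\mathcal G(\Pi\widehat r(x_1),\dots,\Pi\widehat r(x_k)).
\]
Apply Lemma~\ref{lem:inv} to the vector $(Q,r(x_1),\dots,r(x_k))$, with the
Lipschitz test function $|\Pi a-\mathcal G(\Pi r_1,\dots,\Pi r_k)|^2$. It gives
\[
\|F-G\|_2^2=\|\mathcal Nf-\mathcal Ng\|_2^2+o(1)\le\delta_*^2/4+o(1).
\]
Theorem~\ref{thm:gauss} and \eqref{eq:transfer} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
Let $X,X'$ be as in the definition of $\Sp(f)$. Let $X^0$ have the same first two
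columns and the lowest grade everywhere else. By monotonicity, $f(X)=e_1$ implies
$f(X^0)=e_1$, and $f(X')=e_2$ implies $f(X^0)=e_2$. So $f_1(X)f_2(X')=0$ unless $X$
or $X'$ is a tie. Hence $\Sp(f)\le\delta$.
\end{proof}

\subsection{Plurality}

\begin{proof}[Proof of Theorem~\ref{thm:plurality}]
Let $s=\sqrt{k/n}\,\sum_v\Pi_0e_{\mathrm{top}(X_v)}$ be the normalized vector of
vote counts. It has degree one and covariance $\Pi_0$. Add to $V$ a coordinate $\xi$
on which $S_k$ acts trivially. Then $t=\widehat s+\xi(1,\dots,1)/\sqrt k$ is a
tally, and $P\circ t$ is a score rule for the decomposition $\R^k\oplus\ker t$. By
Cauchy--Schwarz,
\[
\E\ip fs\ge\E\max_is_i-\sqrt k\,\delta .
\]
The quantity $\E\max_is_i$ is positive for every $n$ and converges to
$\E\max_it_i>0$. So for small $\delta$ the variance of $f$ is at least a constant.
The variance is at most the sum of the influences, so $n\to\infty$ as $\tau\to0$.
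It follows that
\[
\E\ip Ft=(1-\gamma)\E\ip fs+o(1)\ge\E\max_it_i-C(\delta+\gamma)-o(1).
\]
The gap between the two largest $t_i$ is almost surely positive, with a law that
depends only on $k$. So $\|F-P\circ t\|_2\le\delta_*$ once $\delta$ and $\gamma$ are
small in terms of $k$ and $\rho$, and $\tau$ is small enough.
Theorem~\ref{thm:gauss} and \eqref{eq:transfer} complete the proof.
\end{proof}

\subsection{Tightness}

Give the grades numerical values that are not almost surely constant, and elect the
candidate with the largest total. This rule is neutral. Its influences and its
probability of a tie are $O(n^{-1/2})$. A spoiler requires the first two totals to
be equal, so its spoiler probability is also $O(n^{-1/2})$. By the central limit
theorem, the normalized totals before and after the noise converge to a
$\rho$-correlated Gaussian pair. The stability therefore converges to
$\Gamma_k(\rho)$. The same limit holds for $\Plur_n$. So the constant in
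\eqref{eq:main} cannot be improved in any of our statements.

\end{document}
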